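# Symmetric alternating sign matrix polytopes by rounding on a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madarasi determined the convex hulls of the dihedral symmetry classes of alternating sign matrices. We derive all of his descriptions from one rounding lemma, without total unimodularity or matching theory, and give short proofs of his results on dimensions, facets, decompositions and optimization. The same arguments show that the quarter-turn polytope has the integer Carathéodory property and $2^{\Theta(n^2)}$ facets.

## 1. Introduction

An *alternating sign matrix* (ASM) is an $n\times n$ integer matrix whose rows and columns sum to $1$ and whose row and column prefix sums lie in $\{0,1\}$. The subgroups $G$ of the symmetry group of the square give eight classes:

- unrestricted (ASM), half-turn (HTS), diagonal (DS), and diagonal–antidiagonal (DAS);
- vertical (VS), vertical–horizontal (VHS), and total symmetry (TS);
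- quarter-turn (QTS).

**Previous results.** Behrend and Knight [1] and Striker [11] described the convex hull of all ASMs, and Striker counted its facets. Knight [5] studied the $G$-invariant points of that polytope and posed the problem of describing the hull of the $G$-invariant ASMs.

Madarasi [7] solved this problem for every class, and his is the only proof I know. It treats the classes separately. Integrality comes from several total unimodularity arguments and, for QTS, from the Edmonds–Johnson theorem on bidirected systems. Facets are certified by recursive families of matrices with many base cases, or, for QTS, by a long case analysis. The integer Carathéodory property outside QTS is deduced from a theorem of Gijswijt and Regts [4], as in the unrestricted case [2].

**What is new.** Theorems 1 and 2 below contain the main results of [7], with simpler proofs.

- One rounding lemma gives all eight descriptions and the integer Carathéodory property.
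- One flip lemma reduces every dimension to counting grid points.
- One criterion gives all facets of the seven classes other than QTS.
- Each of Madarasi's Ferrers facets for QTS is certified by a single explicit point.

Beyond basic facts about polytopes, we use only shortest paths and the fact that a simple closed plane curve has winding number $0$ or $\pm1$. The algorithmic statement also uses Tardos's linear programming algorithm.

Two conclusions are new. The integer Carathéodory property for QTS answers the problem "Quarter-turn decompositions" in [7]. The estimate $2^{\Theta(n^2)}$ for the number of QTS facets closes the gap between $2^{\Omega(n)}$ and $2^{O(n^2)}$ left there. We do not list all QTS facets.

**Borrowed ideas.** Height functions and flips are classical (see [9]), and [7] uses them for the QTS dimension and facets. Rounding with a common threshold underlies the standard triangulations of order polytopes and alcoved polytopes [10, 6]. We let the threshold rotate as the vertex moves around the centre of the square. Inequalities (2) are odd-cycle inequalities of the kind studied by Gerards and Schrijver [3], whose theorem we do not use.

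## 2. Statements

Put $k=\lfloor n/2\rfloor$ and $\ell=n-k$. Intervals of indices consist of integers. Let $\Lambda$ be the grid graph on $[0,n]^2$, whose vertices are the corners of the matrix cells. For a real matrix $X$ put
$$\sigma(p,q)=\sum_{i\le p,\ j\le q}x_{ij},\qquad h(p,q)=p+q-2\sigma(p,q).$$
We identify $X$ with $h$ through this injective affine map.

The increments of $\sigma$ along edges are the prefix sums of $X$. So $X$ has line sums $1$ and prefix sums between $0$ and $1$ exactly when

- $h(p,q)=|p-q|$ on the boundary of $\Lambda$, and
- $h$ is *Lipschitz*: $|h(u)-h(v)|\le1$ on every edge $uv$.

Call a number *proper* at $(p,q)$ if it lies in $p+q+2\mathbb Z$, and *improper* if it lies in $p+q+1+2\mathbb Z$. The ASMs are the functions above that are proper everywhere.

Call a symmetry $g$ of the square *even* if it maps the main diagonal to itself, and *odd* otherwise. Transposing $X$ replaces $h(p,q)$ by $h(q,p)$. Reversing the order of its columns replaces $h(p,q)$ by $n-h(p,n-q)$. These operations generate the group, so $X$ is $g$-invariant exactly when
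$$h(gv)=h(v)\quad(g\text{ even}),\qquad h(gv)=n-h(v)\quad(g\text{ odd}).\tag{1}$$

Fix a class. Let $Q$ be the polytope of Lipschitz functions with the above boundary values that satisfy (1) for all $g\in G$. Let $P\subseteq Q$ be the convex hull of the ASMs in the class. Write $R(p,q)=(q,n-p)$ for the quarter turn and $\Lambda/R$ for the quotient multigraph.

**Theorem 1.**

**(a)** For ASM, HTS, DS and DAS, $P=Q$.

**(b)** For VS, $P$ is cut out of $Q$ by the equations $x_{i,k+1}=(-1)^{i+1}$. For VHS and TS, add $x_{k+1,i}=(-1)^{i+1}$.

**(c)** For QTS, $P$ is cut out of $Q$ by the inequalities
$$\sum_{i=1}^m\Bigl(1-s_i\bigl(h(v_i)-h(v_{i-1})\bigr)\Bigr)\ge2.\tag{2}$$
Here $v_0,\dots,v_m=Rv_0$ is a walk in $\Lambda$, and $s_i=c_i-c_{i-1}\in\{\pm1\}$, where $c_i$ is improper at $v_i$ and $c_m=n-c_0$.

If $n\not\equiv2\pmod4$, the *simple* inequalities suffice. These have $0\le c_i\le n$, and their walk avoids the boundary and the centre and projects to a cycle of $\Lambda/R$.

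**(d)** In all eight classes, $P$ has the *integer Carathéodory property*: if $X\in P$ and $rX$ is integral for a positive integer $r$, then $rX=\sum r_jX_j$ for affinely independent ASMs $X_j$ in the class and positive integers $r_j$ with sum $r$.

Madarasi states (c) with a larger family of parity cuts. Section 7 recovers that form. He also states his results for "cores", sets of entries that determine the others through an integer affine map. Those versions follow by substitution.

**Theorem 2.** Assume that $n$ is odd for VS, VHS and TS, and that $n\not\equiv2\pmod4$ for QTS; otherwise these classes are empty. Then a minimum-cost ASM in each class can be found in strongly polynomial time, and $P$ has the following parameters.

| Class | Dimension | Number of facets |
|---|---|---|
| ASM | $(n-1)^2$ | $4(n-2)^2+4$, for $n\ge3$ |
| HTS | $\lceil(n-1)^2/2\rceil$ | $2(n-2)^2+2\cdot\mathbf 1_{2\mid n}$, for $n\ge4$ |
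| DS | $n(n-1)/2$ | $2(n-2)^2+3$, for $n\ge3$ |
| DAS | $\lfloor n^2/4\rfloor$ | $(n-2)^2+2$, for $n\ge2$ |
| VS | $(n-3)^2/2$, for $n\ge3$ | $2n^2-19n+49$, for $n\ge7$ |
| VHS | $(n-5)^2/4$, for $n\ge5$ | $n^2-15n+60$, for $n\ge9$ |
| TS | $(n-3)(n-5)/8$, for $n\ge3$ | $(n^2-15n+62)/2$, for $n\ge9$ |
| QTS | $\lfloor(n-1)^2/4\rfloor-2$, for $n\ge5$ | $2^{\Theta(n^2)}$, and at most $5^{\lfloor n^2/4\rfloor}+n(n-1)$ |

For QTS, each nonzero partition $\lambda=(\lambda_1,\dots,\lambda_{k-1})$ with $\lambda_i\le k-1-i$ gives a facet
$$X(\lambda):=\sum_i\sum_{j=1}^{\lambda_i}x_{i+1,j+1}\ge0.$$
These *Ferrers facets* are distinct, so there are $\mathrm{Cat}_{k-1}-1$ of them for $n\ge4$.

The facets of the other seven classes are identified in Section 5.

## 3. Proof of Theorem 1

Let $h\in Q$, and let $F$ be the set of vertices where $h$ is not proper. For $v\in F$ write, uniquely,
$$h(v)=c(v)-1+2y(v),\qquad c(v)\text{ improper at }v,\quad 0<y(v)<1.$$
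The set $F$ is $G$-invariant and $c$ satisfies (1). Thus $y(gv)=y(v)$ for even $g\in G$, and $y(gv)=1-y(v)$ for odd $g\in G$. An *arc* is a half-open arc $[a,b)$ of the circle $\mathbb R/\mathbb Z$.

**Lemma 3 (rounding).** Suppose that each $v\in F$ has an arc $I_v$ of length $y(v)$ such that

1. the arcs of adjacent vertices are nested;
2. $I_{gv}$ equals $I_v$ for even $g\in G$, and equals its complement for odd $g\in G$.

Then $h\in P$.

*Proof.* For $t\in\mathbb R/\mathbb Z$, let $h_t=h$ outside $F$. On $F$, let $h_t(v)=c(v)+1$ if $t\in I_v$, and $h_t(v)=c(v)-1$ otherwise. Then $h=\int h_t\,dt$. Each $h_t$ is proper, satisfies (1), and has the right boundary values. It remains to check the Lipschitz condition on an edge $uv$ with $v\in F$.

If $u\notin F$, then $h(u)$ is improper at $v$ and within $1$ of $h(v)$. So $h(u)=c(v)$, and either value of $h_t(v)$ is allowed.

If $u\in F$, then $c(u)-c(v)$ is odd and has absolute value less than $3$. Say $c(u)=c(v)+1$. Then $h(u)-h(v)\le1$ gives $y(u)\le y(v)$, so $I_u\subseteq I_v$. This excludes the only bad case, in which $u$ is rounded up and $v$ down. ∎

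### Parts (a) and (b)

In (a) all symmetries are even. Take $I_v=[0,y(v))$.

In (b), both sides are empty for even $n$: a palindromic integer row has even sum, and the prescribed column has sum $0$. For odd $n$, every row of a vertically symmetric ASM has an odd middle entry. So the middle column alternates and the equations are valid.

Conversely, the equations give $\sigma(p,k)=\lfloor p/2\rfloor$, so $F$ avoids grid columns $k$ and $k+1$. For VHS and TS the same holds for rows. Let $F_+$ be the part of $F$ in the left half for VS, and in the northwest and southeast quadrants for VHS and TS. No edge joins $F_+$ to $F\setminus F_+$. Even symmetries in $G$ preserve these two sets, and odd ones exchange them. Take $I_v=[0,y(v))$ on $F_+$ and $I_v=[1-y(v),1)$ on the rest of $F$.

### Part (c)

Put $d_i=h(v_i)-c_i$. On $Q$ we have $d_m=-d_0$, and (2) is the same as
$$\sum_i|d_i-d_{i-1}|\ge2.\tag{3}$$
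For an ASM in the class, all $d_i$ are odd. Half the left side is then an integer congruent to $(d_0-d_m)/2=d_0$ modulo $2$, so it is odd. This proves validity. If $n\equiv2\pmod4$, the walk of length zero at the centre gives $0\ge2$, and both sides of (c) are empty.

Now let $n\not\equiv2\pmod4$, and let $h\in Q$ satisfy the simple inequalities. If the centre is a vertex, its height $n/2$ is proper, so it is not in $F$. Draw $\Lambda$ in $\mathbb C$ so that $R$ is multiplication by $\mathrm i$. The map $z\mapsto z^4$ embeds the quotient $\Gamma=\Lambda[F]/R$ in $\mathbb C\setminus\{0\}$.

For a directed edge $uv$ of $\Lambda[F]$, let $\pi\,\omega(uv)$ be the signed angle it subtends at $0$. Give it the length
$$\tfrac12|y(u)-y(v)|-\omega(uv).$$
These lengths are $R$-invariant, so they are defined on $\Gamma$.

*No directed cycle of $\Gamma$ has negative length.* Indeed, a simple cycle has winding number $0$ or $\pm1$, so $\sum\omega\in\{0,\pm\frac12\}$ along it. Only the value $\frac12$ needs attention. In that case the cycle lifts to a walk from some $v_0$ to $Rv_0$. Adjacent values of $c$ differ by $1$, as shown in Lemma 3, and lie in $[0,n]$ because $0\le h\le n$. So (3) applies with $c_i=c(v_i)$ and gives $\sum|y(v_i)-y(v_{i-1})|\ge1$, as required.

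Choose a root in each component of $\Gamma$, and let $\varphi$ be the shortest-path distance from the root. The triangle inequality, applied in both directions, gives
$$|\varphi(v)-\varphi(u)+\omega(uv)|\le\tfrac12|y(u)-y(v)|\tag{4}$$
on every edge. Equality holds on a shortest-path tree of each component.

Let $I_v$ be the arc of length $y(v)$ with midpoint
$$\varphi(v)+\frac{\arg v}{\pi}\pmod1.$$
By (4), the midpoints of adjacent arcs differ by at most half the difference of their lengths. So these arcs are nested. The arc $I_{Rv}$ has the antipodal midpoint and length $1-y(v)$, so it is the complement of $I_v$. Lemma 3 gives $h\in P$.

### Part (d)

We may assume $F\ne\emptyset$. Join the two endpoints of each $I_v$ by a chord. We can arrange that the chords form a connected graph on the endpoints, with $0$ as a vertex. In (a) and (b), every chord already ends at $0$. In (c), equality in (4) makes the two chords share an endpoint. So it suffices to add a constant to $\varphi$ on each component of $\Gamma$, moving one endpoint to $0$.

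If $rX$ is integral, then $y\equiv-\sigma\pmod1$ takes values in $\frac1r\mathbb Z$. By connectivity, all endpoints lie in $\frac1r\mathbb Z/\mathbb Z$. They cut the circle into arcs $J_j$, on each of which $h_t$ is a fixed ASM $h_j$. Thus $rh=\sum_j r|J_j|\,h_j$, with positive integer coefficients of sum $r$.

For affine independence, suppose $\sum\mu_j=0$ and $\sum\mu_jh_j=0$. Evaluating at $v$ gives $\sum_{J_j\subseteq I_v}\mu_j=0$. Hence the function $t\mapsto\sum_{J_j\subseteq[0,t)}\mu_j$ has equal values at the two ends of every chord. By connectivity it vanishes at every endpoint, so all $\mu_j$ are zero. ∎

## 4. The affine hull

Call a vertex *frozen* if all ASMs in the class have the same height there, and *free* otherwise.

**Lemma 4.** If $P\ne\emptyset$, its affine hull consists of all functions that satisfy (1) and take the frozen values. So $\dim P$ is the number of $G$-orbits of free vertices.

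*Proof.* Let $h\ne h'$ be ASMs in the class, named so that $h>h'$ somewhere. Among the vertices where $h>h'$, choose $v$ with $h(v)$ largest. A neighbour $u$ with $h(u)=h(v)+1$ would satisfy $h(u)>h'(v)+1\ge h'(u)$, contradicting this choice. So $v$ is a strict local maximum of $h$.

By (1), the even images of $v$ are local maxima with $h-h'\ge2$. Its odd images are local minima with $h-h'\le-2$. Since $h-h'$ changes by at most $2$ along an edge, no even image equals or is adjacent to an odd image. Two images of the same kind have equal heights, so they are not adjacent either.

Lower $h$ by $2$ at the even images and raise it by $2$ at the odd images. This *flip* gives an ASM in the class that is closer to $h'$ in $\ell^1$. By induction, any two ASMs in the class are joined by flips, each changing a single orbit. Hence the coordinate direction of every free orbit is parallel to $P$. ∎

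## 5. The seven classes other than QTS

Let $\Omega$ be the whole grid in case (a), the half $[0,n]\times[0,k]$ for VS, and the quadrant $[0,k]^2$ for VHS and TS. Let $K\le G$ be the stabilizer of $\Omega$. All its elements are even.

By Theorem 1, $P$ is the set of $K$-invariant Lipschitz functions on $\Omega$ with prescribed values on its perimeter. Write $\bar p\in\{0,1\}$ for $p\bmod2$. The new perimeter values are $h(p,k)=k+\bar p$ and, for the quadrant, $h(k,q)=k+\bar q$. Moving straight from $(p,q)$ to the sides of $\Omega$ gives $L\le h\le U$, where:

| $\Omega$ | $L$ | $U$ | $w=(U-L)/2$ |
|---|---|---|---|
| whole | $\max(p-q,\ q-p)$ | $\min(p+q,\ 2n-p-q)$ | $\min(p,q,n-p,n-q)$ |
| half | $\max(p-q,\ q+\bar p)$ | $\min(p+q,\ 2k-q+\bar p)$ | $\min(q,k-q,\lfloor\frac p2\rfloor,k-\lfloor\frac p2\rfloor)$ |
| quadrant | $\max(q+\bar p,\ p+\bar q)$ | $\min(p+q,\ 2k-q+\bar p,\ 2k-p+\bar q)$ | $\min(\lfloor\frac p2\rfloor,\lfloor\frac q2\rfloor,k-p,k-q)$ |

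The last entry uses $\lfloor p/2\rfloor+\lceil q/2\rceil\le\max(p,q)$.

Both $L$ and $U$ are proper, Lipschitz and $K$-invariant, and they have the prescribed perimeter values. So they are ASMs in the class, and a vertex is free exactly when $w\ge1$. The free vertices form the respective rectangles
$$[1,n-1]^2,\qquad[2,n-2]\times[1,k-1],\qquad[2,k-1]^2.$$
Counting their $K$-orbits gives the seven dimensions in Theorem 2.

Let $N$ be the simple graph on these orbits, with adjacency inherited from the grid. Call a node *deep* if $w\ge2$. A *valley* is a strict local minimum of $U$ on $N$, and a *peak* is a strict local maximum of $L$ on $N$.

**Lemma 5.** The facets of $P$, each listed once, are:

- $h(v)-h(u)\le1$ for adjacent $u,v\in N$ with $U(v)-L(u)>1$;
- $h(v)\le U(v)$ for each valley $v$;
- $h(v)\ge L(v)$ for each peak $v$.

An edge of $N$ gives two facets if it has a deep end, and one otherwise.

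*Proof.* By Lemma 4, $P$ is full-dimensional in $\mathbb R^N$. It is defined by $L\le h\le U$ and the edge inequalities of $N$, since the bounds imply the inequalities on edges to frozen vertices. No two of these inequalities define the same half-space. So one of them defines a facet exactly when some point violates it and no other.

If $U(v)-L(u)\le1$, the bounds imply $h(v)-h(u)\le1$. Otherwise let $\delta$ be the distance from $u$ in $N$ with the edge $uv$ deleted. The function $\min(U,L(u)+\delta)$ violates this inequality only.

If a neighbour $u$ of $v$ has $U(u)=U(v)-1$, then $h(v)\le U(v)$ follows from the bound at $u$ and the edge inequality. Otherwise $v$ is a valley, and $U+\mathbf 1_v$ violates this bound only. Lower bounds are symmetric.

Finally, $U(v)-L(u)$ is within $1$ of both $2w(u)$ and $2w(v)$, so it exceeds $1$ if either end is deep. If neither is deep, it equals $2+U(v)-U(u)$, which exceeds $1$ for exactly one direction of the edge. ∎

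**Counting.** First ignore $K$, and take $n\ge3$, $7$, $9$ in the three cases respectively. An $a\times b$ rectangle of vertices contains $2ab-a-b$ edges and meets $2ab+a+b$ edges. This gives the third column below. The entries also hold in the smallest cases, where nothing is deep.

| $\Omega$ | Deep vertices | Edge facets | Valleys and peaks |
|---|---|---|---|
| whole | $[2,n-2]^2$ | $4(n-2)^2$ | the four corners of $[1,n-1]^2$ |
| half | $[4,n-4]\times[2,k-2]$ | $2(n-5)^2+2$ | $(2,1)$, $(n-2,1)$, and $(p,k-1)$ for $3\le p\le n-3$ |
| quadrant | $[4,k-2]^2$ | $(n-8)^2+3$ | $(2,2)$, and $(p,k-1)$, $(k-1,p)$ for $3\le p\le k-1$ |

For the last column, note that all terms defining $U$ are proper. So a vertex is a valley exactly when it is a local minimum of every term that attains $U$ there. Peaks are analogous.

On the free rectangle, each linear term has one local minimum and one local maximum, both at corners. The local minima of $2k-q+\bar p$ are the $(p,k-1)$ with $p$ even. The local maxima of $q+\bar p$ are those with $p$ odd. Ties with the linear terms remove only $(2,k-1)$ and $(n-2,k-1)$ in the half, and $(2,k-1)$ and $(k-1,2)$ in the quadrant.

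The last column has $4$, $n-3$ and $n-7$ entries respectively. Adding the third column gives the counts for ASM, VS and VHS.

Now include $K$. It acts freely on edges. Two edge orbits can merge in $N$ only if some vertex $u$ has distinct neighbours $v$ and $gv$ with $gu\ne u$. This is impossible for a diagonal reflection, since the common neighbours of $v$ and $gv$ lie on its axis. For the half turn it happens only on the central square, with $n$ odd.

For DAS, the four edges of that square already form one orbit. For HTS with odd $n\ge5$, they form two orbits with deep ends, and merging them loses two facets. The totals are therefore
$$\begin{aligned}
\text{HTS: }&2(n-2)^2-2\cdot\mathbf 1_{2\nmid n}+2,&\qquad\text{DS: }&2(n-2)^2+3,\\
\text{DAS: }&(n-2)^2+2,&\text{TS: }&\tfrac12\bigl((n-8)^2+3\bigr)+\tfrac12(n-5).
\end{aligned}$$
In each case the last summand counts the orbits of valleys and peaks. For DAS with $n=2$, $P$ is a segment. This proves the first seven rows of Theorem 2.

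## 6. The quarter-turn class

Let $n\not\equiv2\pmod4$. Condition (1) reads $\sigma(q,n-p)=q-\sigma(p,q)$. Hence a function $\sigma$ on the quadrant $[0,k]^2$ extends to a point of $Q$ exactly when it vanishes for $pq=0$, its increments lie between $0$ and $1$, and
$$0\le q-\sigma(q,k)-\sigma(k,q)\le n-2k\qquad(0\le q\le k).\tag{5}$$
For even $n$, this says that the rotated quadrants agree where they overlap. For odd $n$, it bounds the increment from $(k,q)$ to $(k+1,q)$. Correspondingly, $\Lambda/R$ is the quadrant with row $k$ glued to column $k$ if $n$ is even, and with edges added between $(k,q)$ and $(q,k)$ if $n$ is odd.

Put $a(p)=\lceil p/2\rceil$ for even $n$, and $a(p)=\lfloor p/2\rfloor$ for odd $n$. In both cases $a(k)=\lfloor k/2\rfloor$. The function
$$\tau(p,q)=\max\bigl(0,\ a(p)+q-k,\ \lfloor q/2\rfloor+p-k\bigr)$$
has $\tau(q,k)=a(q)$ and $\tau(k,q)=\lfloor q/2\rfloor$. It satisfies all the conditions above, so it defines an ASM $h_\tau$ in the class.

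### Dimension

The class is closed under transposition, so it suffices to examine $v=(p,q)$ with $1\le p\le q\le k$. Comparison with the boundary and with $Rv$ shows that every $h\in Q$ satisfies
$$q-p\le h(v)\le q+p,\qquad|n-2h(v)|\le\operatorname{dist}(v,Rv)=n-2p.\tag{6}$$

Every proper value allowed by (6) is attained in the class. To see this, prescribe that value at $v$, extend it to the orbit by (1), and add the boundary values. By (6), the resulting partial function $f$ is Lipschitz for the grid distance. Its extremal extensions (McShane [8]),
$$f^+(u)=\min_z\bigl(f(z)+\operatorname{dist}(u,z)\bigr),\qquad f^-(u)=\max_z\bigl(f(z)-\operatorname{dist}(u,z)\bigr),$$
are ASMs with $f^\pm(Ru)=n-f^\mp(u)$. The pointwise median of $f^-$, $h_\tau$ and $f^+$ is therefore a quarter-turn symmetric ASM extending $f$.

For proper values, (6) says
$$\max\bigl(0,\ p-\lfloor\tfrac{n-q}2\rfloor\bigr)\le\sigma(v)\le\min\bigl(p,\lfloor\tfrac q2\rfloor\bigr).$$
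The two bounds differ by $\min\bigl(p,\ \lfloor\frac q2\rfloor,\ \lfloor\frac q2\rfloor+\lfloor\frac{n-q}2\rfloor-p\bigr)$. This vanishes only at $(1,1)$, at $(k,k)$ and, for even $n$, at $(k-1,k-1)$.

The interior has $\lfloor(n-1)^2/4\rfloor$ orbits other than the centre. For $n\ge5$, exactly two of them are frozen. Lemma 4 gives the dimension. It also shows that a point of $Q$ lies in the affine hull of $P$ whenever it is proper at all frozen vertices.

### A certificate for facets

**Lemma 6.** Let $h^*\in Q$ be integer-valued. Suppose that the vertices where it is improper are free and induce a single cycle of $\Lambda/R$, which lifts to a walk from $v_0$ to $Rv_0$. Then (2), for this walk and $c_i=h^*(v_i)$, defines a facet. Different cycles give different facets.

*Proof.* The point $h^*$ lies in the affine hull of $P$. For any simple inequality, the left side of (3) at $h^*$ is an even integer, since $d_m=-d_0$. So the inequality fails exactly when all $d_i$ are equal, and hence zero. This forces its cycle to be the given one, with $c_i=h^*(v_i)$. On $Q$, that inequality does not depend on the choice of lift, starting point or direction.

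Thus $h^*$ violates exactly one inequality of a complete description of $P$ within its affine hull, and that inequality defines a facet. Any other inequality defining the same facet would also fail at $h^*$. ∎

### Ferrers facets

Take the cells $(i+1,j+1)$ of $X(\lambda)$, together with the first $k$ cells of row $1$ and the first $\ell$ cells of column $1$. The southeast border of this diagram contains a monotone path from $(\ell,1)$ to $(1,k)=R(\ell,1)$.

Within the quadrant, the path satisfies $p,q\ge1$ and $p+q\le k+1$. So it meets row $k$ and column $k$ only at $(k,1)$ and $(1,k)$, and it induces a cycle of $\Lambda/R$. It avoids $(1,1)$ because $\lambda\ne0$, and the other frozen vertices because $p+q\le k+1$.

On the quadrant define
$$\sigma^*=\begin{cases}0&\text{northwest of the path},\\ 1/2&\text{on the path},\\ \max(1,\tau)&\text{southeast of the path}.\end{cases}$$
A southeast vertex adjacent to the path has $p,q\ge2$ and $p+q\le k+2$, so $\tau\le1$ there. Hence all increments lie between $0$ and $1$. Condition (5) is immediate for $q\le1$ and is inherited from $\tau$ for $q\ge2$.

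Lemma 6 now applies with $c=p+q-1$. By (3), the facet is $\sum|\sigma(v_i)-\sigma(v_{i-1})|\ge1$. The summands are the sums of $X$ over rows $2,\dots,\ell$ and columns $2,\dots,k$ of the diagram. Their total is
$$2X(\lambda)+\sum_{i=2}^{\ell}x_{i1}+\sum_{j=2}^kx_{1j}=2X(\lambda)+1,$$
because $x_{i1}=x_{1,n+1-i}$ and $x_{11}=x_{1n}=0$ on $P$. So the facet is $X(\lambda)\ge0$. Different partitions give different cycles, and hence different facets.

### The number of facets

*Upper bound.* For $n=1$, $P$ is a point. Let $n\ge3$ and $M=\lfloor(n-1)^2/4\rfloor$. The quotient of the interior, with the centre removed, is connected and has $M$ vertices and at most $2M$ edges. Its cycle space therefore has at most $2^{M+1}$ elements.

Each cycle has at most $2^M$ choices of signs $s_i$, and the signs determine the $c_i$. The Lipschitz conditions contribute $n(n-1)$ inequalities up to rotation. So the number of facets is at most
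$$2\cdot4^M+n(n-1)\le5^{\lfloor n^2/4\rfloor}+n(n-1).$$

*Lower bound.* Let $n$ be large and $j=\lfloor k/2\rfloor+1$. The square $[j,k-2]^2$ contains $2^{\Omega(n^2)}$ induced paths from $(k-2,j)$ to $(j,k-2)$. Indeed, a path snaking along every third row admits $\Omega(n^2)$ independent detours, each replacing one vertex by three in the row above. Prolong any such path straight to $(k,j)$ and $(j,k)$. Its vertices are free and induce a cycle of $\Lambda/R$.

On the quadrant, choose $f(v)\in\{k,k+1\}$ improper on the path and proper elsewhere. If $n$ is even, replace $k+1$ by $k-1$ in row $k$. The function remains Lipschitz, because the original values at $(k-1,q)$ and $(k,q)$ differ.

The function $h^*=\min(p+q,f)$ is Lipschitz, has the right boundary values, and is improper exactly on the path. It also satisfies (5), which in heights reads $|h(q,k)+h(k,q)-n|\le n-2k$. Lemma 6 gives a different facet for each path.

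## 7. Parity cuts and optimization

### Madarasi's form of Theorem 1(c)

Let $z_{ij}=\sum_{j'\le j}x_{ij'}$. Here $(i,j)$ ranges over the first $k$ rows and, for odd $n$, the first $k$ positions of the middle row. Consider signs $s_{ij}\in\{0,\pm1\}$ such that $Z=\sum s_{ij}z_{ij}$ has even coefficients once entries in the same orbit are identified. Put
$$\beta=\#\{(i,j):s_{ij}=1\}-\#\{i:s_{in}=-1\}.$$
The description in [7] adds to $Q$ all cuts $Z/2\le\lfloor\beta/2\rfloor$.

These cuts are valid, since $Z$ is even and at most $\beta$ at each ASM in the class. For $n\equiv2\pmod4$, the sum of the first $k$ rows gives an infeasible cut. For other $n$, it remains to show that every simple inequality (2) is such a cut.

The $z_{ij}$ with $j<n$ represent each orbit of non-boundary edges once. So half the left side of (2) is a sum of terms $1-z_{ij}$ or $z_{ij}$ with distinct indices. Give these the signs $+1$ and $-1$ respectively.

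For any quarter-turn invariant matrix, $\sigma(Rv)+\sigma(v)$ is a sum of row sums. Modulo $2$ and row sums, the linear form $\sum s_{ij}z_{ij}$ therefore telescopes to $\sigma(Rv_0)-\sigma(v_0)\equiv0$. So adding some of the row sums $z_{in}$, with $s_{in}=1$, makes its coefficients even. The middle row is not needed, since it alone contains the central entry.

On $Q$, inequality (2) now reads $\beta-Z\ge1$. At $h_\tau$ the left side is odd, by Section 3, and $Z$ is even. So $\beta$ is odd, and (2) is exactly the cut $Z/2\le\lfloor\beta/2\rfloor$.

### Optimization

Tardos [12] solves a rational linear program in a number of arithmetic steps polynomial in the encoding size of its constraint matrix alone. For $0,\pm1$ matrices the algorithm is strongly polynomial. Outside QTS, Theorem 1 already gives such a system of polynomial size.

For QTS, form a digraph on the pairs $(v,b)$ with $b\in[0,n]$ improper at $v$. For adjacent $u,v$ and $s=\pm1$, give the directed edge $(u,b)\to(v,b+s)$ the length $1-s(h(v)-h(u))$. These lengths are nonnegative on $Q$.

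By Theorem 1(c), a point $h\in Q$ lies in $P$ exactly when, for every $(v,b)$, the distance from $(v,b)$ to $(Rv,n-b)$ is at least $2$. Equivalently, for every $(v,b)$ there is a potential that rises by at least $2$ between these two nodes, and by at most the length along each directed edge. This is a $0,\pm1$ system of polynomial size in $h$ and the potentials.

To find an optimal ASM in any class, go through the edges of $\Lambda$ in turn. Fix the height difference to $+1$ if this preserves the optimum, and to $-1$ otherwise. Each step passes to a face of $P$ containing an optimal ASM, and the last face is a single ASM. This completes the proof of Theorem 2. ∎
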